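\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage[round]{natbib}
\usepackage{epigraph}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand{\C}{\mathcal C}
\newcommand{\St}{\mathcal S}
\newcommand{\T}{\mathcal T}
\newcommand{\Mn}{M$^{\natural}$}
\newcommand{\df}[1]{\textbf{\textit{#1}}}

\begin{document}

\title[One Student at a Time]{Top Trading Cycles with Distributional Objectives, One Student at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hafalir, Kojima, and Yenmez show that, for a pseudo \Mn-concave distributional objective, their top trading cycles mechanism weakly improves the objective and is constrained efficient, individually rational, and strategy-proof. We give a short proof of this theorem from the definitions. It rests on one observation: when a seat is exchanged for the initial seat of the student it points to, the arrows into all other students stay in place. The proof invokes no earlier result on trading mechanisms, matroids, or discrete convexity.
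\end{abstract}

\maketitle

\section{Introduction}

\epigraph{\textit{Natura non facit saltum.}}{\textsc{Motto of Alfred Marshall's} \textit{Principles of Economics}}

Nature may make no leaps, but a trading algorithm does. One step of top trading cycles (TTC) can move many students at once. Under a distributional policy, moves that are harmless separately can be harmful together, and each trade changes which moves are open to the students who remain. These are the two obstacles to analyzing TTC with constraints. In this paper, we overcome both by breaking each step into moves of a single student.

Our subject is the main theorem of \citet{HKY}, henceforth HKY. Students of several types have an initial matching with schools, and a policymaker evaluates matchings by the number of students of each type at each school. If her objective is pseudo \Mn-concave, then a version of TTC weakly improves it and is constrained efficient, individually rational, and strategy-proof (Theorem \ref{thm:main}). We prove this statement for the same mechanism and under the same hypothesis.

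The proof has two ingredients. First, if a batch of entries and exits takes one acceptable distribution to another, then any one of the entries can be made on its own against some one of the exits (Lemma \ref{lem:exchange}). Second, carrying out the exchange indicated by one arrow of the algorithm preserves the arrows into all other students (Lemma \ref{lem:arrow}). The first fact is the reason for efficiency. The second follows from two applications of the first to batches of size two, and it removes both obstacles together. The arrows of a cycle can be carried out in succession, so the objective stays at or above its initial level. The arrows into the remaining students survive, so the classical argument for strategy-proofness applies.

\subsection*{Related Literature}\hfill\\
TTC is due to Gale and appears in \citet{SS}. \citet{STY} and \citet{STYYZ} extend it to M-convex constraints with their mechanism TTC-M. HKY obtain their theorem by a reduction. They add a coordinate for unmatched students, cite the correspondence between \Mn-convex and M-convex sets \citep{MS,Murota}, and then cite the properties of TTC-M. The difficulty thus lies in the two cited results, and our argument replaces both. \citet{IK} also proceed by reduction to TTC-M in their study of generalized matroid constraints.\footnote{We describe TTC-M as it is presented by HKY and \citet{Kawase}, and we have not compared our argument line by line with the original proofs. Statements close to our lemmas may appear there.}

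The closest direct argument that we know is that of \citet{Kawase}, who treats matroid constraints and allows indifferences. He shows that the residual constraint is a matroid (his Lemma 1) and describes the arrows through fundamental circuits and a chain of closures (his Lemma 2). From this he derives the feasibility of a cycle (his Proposition 1) and, by a separate counting argument, the persistence of arrows (his Lemma 3). He then shows that the order of cycles is immaterial (his Proposition 2). To use this approach in the model of HKY, one must also encode the objective as a matroid. We need no encoding, residual constraint, rank function, or order independence. Because we treat one arrow rather than one cycle, feasibility and persistence become a single lemma, whose proof involves only two exchanges. In return we prove less: \citet{STYYZ} and \citet{Kawase} also obtain forms of group strategy-proofness, which is not part of the theorem considered here.

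Several of the ideas that we use are not ours. Lemma \ref{lem:exchange} restates a known exchange property of \Mn-convex sets \citep{MS}. The calculation in Lemma \ref{lem:arrow} is akin to the two-by-two case of the standard lemmas on simultaneous exchanges \citep{Fujishige,Murota}. Persistence of ownership is central to \citet{Papai} and \citet{PU}, and its use to rule out manipulation follows \citet{Roth} and \citet{AS}. Our contribution is the short route from the definitions to the theorem.

Section \ref{sec:model} sets out the model, and Section \ref{sec:ttc} states the mechanism and the theorem. Section \ref{sec:lemmas} presents the two lemmas, and Section \ref{sec:conclusion} concludes. The Appendix contains complete proofs.

\section{Model}\label{sec:model}

The model is that of HKY. The sets $\St$ of students, $\C$ of schools, and $\T$ of types are finite. Student $s$ has type $\tau_s$ and a strict preference $P_s$ on $\C\cup\{\emptyset\}$, where $\emptyset$ stands for being unmatched. School $c$ has capacity $q_c$. A \df{matching} is a map $\mu:\St\to\C\cup\{\emptyset\}$ that respects capacities. Its \df{distribution} $\xi(\mu)\in\mathbb N^{\C\times\T}$ counts the students of each type at each school. Let $\Xi^0$ be the set of \df{feasible} vectors, namely those $\xi\in\mathbb N^{\C\times\T}$ with $\sum_t\xi_c^t\le q_c$ for all $c$.

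Fix an \df{initial matching} $\mu_0$ and a \df{distributional objective} $f:\Xi^0\to\mathbb R$, and let
\[
\Xi=\{\xi\in\Xi^0: f(\xi)\ge f(\xi(\mu_0))\}.
\]
A matching $\mu$ \df{weakly improves the distributional objective} if $\xi(\mu)\in\Xi$. Such a matching is \df{constrained efficient} if no matching $\nu$ with $\xi(\nu)\in\Xi$ makes every student weakly better off and some student strictly better off. A matching is \df{individually rational} if every student $s$ finds it at least as good as $\mu_0(s)$. A \df{mechanism} maps preference profiles to matchings, and it has one of these properties if all of its outcomes do. It is \df{strategy-proof} if, whatever the others report, no student can obtain a strictly better outcome by misreporting.

A \df{position} is a school-type pair $(c,t)$ or the outside option. \emph{We identify $(c,t)$ with its unit vector $\chi_c^t\in\mathbb Z^{\C\times\T}$ and the outside option with the zero vector}, so that positions can be added and subtracted. For a nonzero position $g$, we write $\xi_g$ for the corresponding coordinate of $\xi$. Student $s$ occupies position $\pi_s(c)=\chi_c^{\tau_s}$ when she attends $c$, and position $\pi_s(\emptyset)=0$ when she is unmatched. Hence $\xi(\mu)=\sum_s\pi_s(\mu(s))$. Her initial position is $\omega_s=\pi_s(\mu_0(s))$, and we call her an \df{owner} of $\omega_s$.

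\section{Improving the Distributional Objective}\label{sec:ttc}

\subsection{An Example}\hfill\\
Both obstacles already arise with two students.

\begin{example}\label{ex:cap}
Students $s_1$ and $s_2$ have the same type and are initially unmatched. Schools $c_1$ and $c_2$ have one seat each, and $s_i$ likes $c_i$ best. Let $f$ equal $1$ when at most one seat is filled and $0$ otherwise. Either school can admit either student without lowering $f$. However, if each $c_i$ pointed to $s_i$, then executing both cycles would lower $f$. Moreover, once $s_1$ enters $c_1$, school $c_2$ can no longer admit $s_2$.

If the schools use a common list headed by $s_1$, then both point to $s_1$. The option that disappears is then one that no arrow was using. Lemma \ref{lem:arrow} generalizes this observation.\qed
\end{example}

\subsection{Pseudo \Mn-concavity}\hfill\\
In our notation, the condition of HKY reads as follows.

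\begin{definition}
The objective $f$ is \textbf{pseudo \Mn-concave} if, for all $\xi,\tilde\xi\in\Xi^0$ and every nonzero position $g$ with $\xi_g>\tilde\xi_g$, there is a position $h$, with $h=0$ or $\xi_h<\tilde\xi_h$, such that $\xi-g+h$ and $\tilde\xi+g-h$ are feasible and
\[
\min\{f(\xi-g+h),\,f(\tilde\xi+g-h)\}\ge\min\{f(\xi),f(\tilde\xi)\}.
\]
\end{definition}

When $\xi,\tilde\xi\in\Xi$, the right-hand side is at least $f(\xi(\mu_0))$. This gives the only consequence of the definition that we use.

\begin{itemize}
\item[(M)] If $\xi,\tilde\xi\in\Xi$ and $\xi_g>\tilde\xi_g$, then there is a position $h$, with $h=0$ or $\xi_h<\tilde\xi_h$, such that $\xi-g+h\in\Xi$ and $\tilde\xi+g-h\in\Xi$.
\end{itemize}

\subsection{Top Trading Cycles Mechanism}\hfill\\
Student $s$ ranks the positions $\pi_s(c)$, $c\in\C\cup\{\emptyset\}$, according to her report, and she ranks all other positions below $\omega_s$. Fix a master list $\succ$ of the students, where $r\succ s$ means that $r$ comes first. Each position gives priority to its owners over all other students, and it orders each of these two groups by $\succ$.

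Consider a vector $x$ and a set $U\subseteq\St$. At $(x,U)$, a student $u\in U$ is \df{permissible} to position $e$ if
\[
x+e-\omega_u\in\Xi,
\]
and $e$ \df{points to} its highest-priority permissible student, if it has one.

\medskip
\noindent\textbf{TTC Algorithm.} Begin with $x^1=\xi(\mu_0)$ and $U^1=\St$, and perform the following step until no student remains.

\begin{description}
\item[Step $n$] Permanently remove each position that has no permissible student at $(x^n,U^n)$. Call the positions not yet removed \df{available}. Each available position points as it does at $(x^n,U^n)$, and each student in $U^n$ points to her best available position. Every student on a cycle receives the position she points to and leaves. Let $U^{n+1}$ be the set of students who remain. Let $x^{n+1}$ be the sum of the positions received so far and the initial positions of the students in $U^{n+1}$.
\end{description}

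The \df{TTC mechanism} gives student $s$ the outcome $c\in\C\cup\{\emptyset\}$ if she receives $\pi_s(c)$. The proof below also shows that this is well defined.

\begin{theorem}[HKY, Theorem 1]\label{thm:main}
For every pseudo \Mn-concave $f$, the TTC mechanism weakly improves the distributional objective and is constrained efficient, individually rational, and strategy-proof.
\end{theorem}

\section{One Exchange at a Time}\label{sec:lemmas}

Assume from now on that $f$ is pseudo \Mn-concave. The first lemma extracts a single exchange from a batch. Its lists may contain repeated positions and the zero position, so the outside option needs no separate treatment afterward.

\begin{lemma}\label{lem:exchange}
Let $e_1,\dots,e_k$ and $g_1,\dots,g_k$ be positions, where $k\ge1$. If $x\in\Xi$ and
\[
z=x+(e_1+\dots+e_k)-(g_1+\dots+g_k)\in\Xi,
\]
then $x+e_1-g_j\in\Xi$ for some $j$.
\end{lemma}

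The second lemma concerns the effect of one exchange on the arrows. To \df{carry out} an arrow $a\to s$ at $(x,U)$ is to pass to $(x+a-\omega_s,\,U\setminus\{s\})$. The new vector lies in $\Xi$ because $s$ is permissible to $a$. This operation is only bookkeeping: it does not assign $a$ to $s$, and the new vector need not be the distribution of a matching.

\begin{lemma}\label{lem:arrow}
Let $x\in\Xi$. Suppose that, at $(x,U)$, position $a$ points to $s$ and position $e$ points to $r\ne s$. Then $e$ still points to $r$ after the arrow $a\to s$ is carried out.
\end{lemma}

Here is the reason, in the main case where both positions follow the master list. The exchange can alter whether a student $u$ is permissible to $e$ only if $e$ could have pointed to $s$ and $a$ could have pointed to $u$. But then $r\succ s\succ u$, so the change occurs too far down the list to matter.

\section{Conclusion}\label{sec:conclusion}

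We derived the theorem of HKY from two elementary lemmas, which also show where concavity is needed. It enters only through Lemma \ref{lem:exchange}. Weak improvement, individual rationality, and strategy-proofness use that lemma only for $k=2$, and so they hold for every objective whose set $\Xi$ has this local property. Longer lists are used only for efficiency, where the outcome must be compared with a distant matching.

\appendix

\section{Omitted Proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Weak improvement and individual rationality.} We have $x^1\in\Xi$. Suppose that $x^1,\dots,x^n\in\Xi$ and $U^n\neq\emptyset$. Each $s\in U^n$ has been permissible to $\omega_s$ at every step so far, so $\omega_s$ is available. Hence $s$ points to a position $\pi_s(c)$ with $c$ at least as good as $\mu_0(s)$. Every vertex of the graph of Step $n$ has exactly one outgoing arrow, so there is a cycle, and distinct cycles are disjoint.

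Let $D$ be the set of students on cycles, and let $a_s$ be the position that precedes $s\in D$ on her cycle. These are exactly the positions handed out at Step $n$, so
\[
x^{n+1}=x^n+\sum_{s\in D}(a_s-\omega_s).
\]
Starting from $(x^n,U^n)$, carry out the arrows $a_s\to s$, $s\in D$, one after another. Each operation keeps the vector in $\Xi$. By Lemma \ref{lem:arrow}, it also preserves all arrows into the other students, including the arrows still to be carried out. We arrive at $(x^{n+1},U^{n+1})$. Therefore $x^{n+1}\in\Xi$, and
\begin{itemize}
\item[($*$)] a position that points to $r\in U^{n+1}$ at Step $n$ is available and points to $r$ at Step $n+1$.
\end{itemize}
By induction, the algorithm terminates, and its outcome $\mu$ is individually rational and satisfies $\xi(\mu)\in\Xi$. In particular, $\mu$ respects capacities.

\medskip\noindent
\emph{Constrained efficiency.} Suppose that a matching $\nu$ with $\xi(\nu)\in\Xi$ Pareto dominates $\mu$. Among the students with $\nu(s)\ne\mu(s)$, take one who leaves earliest, say $s$ at Step $n$. She strictly prefers $\nu(s)$, so the position $e=\pi_s(\nu(s))$ was removed at some Step $m\le n$. The matchings $\nu$ and $\mu$ agree outside $U^m$, so
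\[
\xi(\nu)=x^m+\sum_{u\in U^m}\pi_u(\nu(u))-\sum_{u\in U^m}\omega_u .
\]
Since $s\in U^m$, we can apply Lemma \ref{lem:exchange} with $e_1=e$. It gives a student $u\in U^m$ with $x^m+e-\omega_u\in\Xi$. This contradicts the removal of $e$ at Step $m$.

\medskip\noindent
\emph{Strategy-proofness.} Fix the reports of all students but $s$. Suppose that $s$ leaves at Step $m$ when she is truthful, and that she leaves at Step $m'$ with position $e$ under some other report. It suffices to show that $e$ is available at Step $m$ of the truthful run, where she receives her best available position.

Cycles that avoid $s$ do not depend on her arrow. Hence, up to and including Step $\min\{m,m'\}$, the two runs have the same graph except for her arrow. If $m\le m'$, then $e$ is available at Step $m$ of the other run, and thus at Step $m$ of the truthful run.

If $m'<m$, then her cycle in the other run gives a path from $e$ to $s$ at Step $m'$ of the truthful run. Such a path survives every step at which $s$ stays. Indeed, a cycle meeting the path would have to follow it to $s$, so no student on the path leaves. By ($*$), its positions remain available and keep their arrows. Its students other than $s$ then keep their arrows too, because no position becomes newly available. Thus the path is present at Step $m$, and $e$ is available there.
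\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:exchange}]
Take a counterexample with $k$ minimal. No position occurs in both lists: $e_1=g_j$ would give the conclusion, and a pair $e_i=g_j$ with $i\ge2$ could be deleted. So $z-x$ is positive exactly at the nonzero $e_i$ and negative exactly at the nonzero $g_j$.

There is an $h\in\{0,g_1,\dots,g_k\}$ with $x+e_1-h\in\Xi$: take $h=0$ if $e_1=0$, and otherwise apply (M) to $(\xi,\tilde\xi,g)=(z,x,e_1)$. In a counterexample, $h$ is none of the $g_j$. Hence $h=0$, so $x+e_1\in\Xi$ and no $g_j$ is zero.

We can therefore apply (M) to $(\xi,\tilde\xi,g)=(x+e_1,z,g_1)$. This gives an $h'\in\{0,e_2,\dots,e_k\}$ with
\[
x+e_1-g_1+h'\in\Xi\qquad\text{and}\qquad z+g_1-h'\in\Xi .
\]
If $h'=0$, the first membership is the conclusion of the lemma. If $h'=e_i$ with $i\ge2$, the second shows that deleting $e_i$ and $g_1$ leaves a shorter counterexample. Both cases are contradictions.
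\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:arrow}]
Let $y=x+a-\omega_s\in\Xi$. At any vector in $\Xi$, a remaining owner is permissible to her own position, so a position with remaining owners points to the first of them. If $e$ has an owner in $U$, then $r$ is its first owner both in $U$ and in $U\setminus\{s\}$, and we are done. If $a$ has an owner in $U$, then $a=\omega_s$ and $y=x$, and we are again done. So assume that both $a$ and $e$ rank $U$ by $\succ$.

Let $u\in U\setminus\{s\}$ be permissible to $e$ at exactly one of $x$ and $y$. It suffices to show that $r\succ u$, since then nothing changes for $r$ or for any student ahead of her. Put $w=x-\omega_s$, so that $x=w+\omega_s$ and $y=w+a$. Name the two positions $a,\omega_s$ as $p,q$ in such a way that
\[
z:=w+p+e-\omega_u\in\Xi\qquad\text{and}\qquad z':=w+q+e-\omega_u\notin\Xi .
\]
The vector $v:=w+q$ is $x$ or $y$, so it lies in $\Xi$. We apply Lemma \ref{lem:exchange} once in each direction between $v$ and $z$.
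\begin{enumerate}
\item Since $z=v+(e+p)-(\omega_u+q)$, the set $\Xi$ contains $v+e-\omega_u$ or $v+e-q$. The former is $z'$, so $\Xi$ contains the latter, which equals $x+e-\omega_s$. Thus $s$ is permissible to $e$ at $x$. As $e$ points to $r$, we get $r\succ s$.
\item Since $v=z+(q+\omega_u)-(p+e)$, the set $\Xi$ contains $z+q-p$ or $z+q-e$. The former is $z'$, so $\Xi$ contains the latter, which equals $x+a-\omega_u$. Thus $u$ is permissible to $a$ at $x$. As $a$ points to $s$, we get $s\succ u$.
\end{enumerate}
Hence $r\succ u$.
\end{proof}

\end{document}
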